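\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\textsc{Holographic entanglement negativity at arbitrary separation in $AdS_3$ and in flat space generalized minimal massive gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the holographic entanglement negativity of two disjoint intervals at arbitrary cross ratio, in $AdS_3$ and in flat space generalized minimal massive gravity (GMMG). The input is the cosmic brane prescription of Dong, Kudler-Flam and Rath, whose four branes backreact strongly and share their endpoints. We construct this geometry exactly. The derivative of the negativity with respect to the cross ratio is given by the principal eigenvalue of a Sturm--Liouville problem, and the integration constant is found in closed form. In $AdS_3$ the resulting negativity vanishes below a single critical cross ratio, which lies between $1/27$ and $1/4$, whereas the mutual information vanishes below $1/2$. In GMMG we obtain the negativity at zero temperature, finite size and finite temperature. The earlier formulas are recovered as the leading term at small separation.
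\end{abstract}

\section{Introduction}

Three-dimensional asymptotically flat gravity is believed to be dual to a two-dimensional Galilean conformal field theory ($GCFT_2$). The entanglement entropy is one of the best studied observables of this duality. It has been computed by the replica technique, by Wilson lines and by extremal curves \cite{BBGR,JSW,HR}. Generalized minimal massive gravity (GMMG) \cite{Setare} has flat solutions for which both Galilean central charges are non-zero \cite{SA}, so it probes both sectors of the boundary algebra.

For mixed states, a computable measure of entanglement is the logarithmic negativity $\cE$ \cite{VW}. Its replica formulation \cite{CCT} was adapted to the $GCFT_2$ in \cite{Malv}. Holographic formulas were proposed for flat Einstein and topologically massive gravity in \cite{Basu}, and for GMMG by Setare and Koohgard \cite{SK}. For disjoint intervals these formulas are sums of four extremal lengths, and the argument for them applies only when the intervals are close. A second proposal uses the entanglement wedge cross section \cite{KFR,KKR,Basu2}.

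The problem at finite separation has been open in $AdS_3$ as well. Kulaxizi, Parnachev and Policastro \cite{KPP} evaluated the replica symmetric conformal block numerically. They could not fix the additive constant or locate the phase transition. Dong, Qi and Walter \cite{DQW} then found that the dominant saddles break replica symmetry. Dong, Kudler-Flam and Rath \cite{DKR} extended this to general holographic states, argued that the replica symmetric configurations are not saddles, and obtained a prescription for $\cE$ in terms of conical defects with opening angles $3\pi$ and $\pi$. For two intervals they compared the competing configurations near replica number two. To our knowledge, the geometry that computes $\cE$ itself has not been constructed.

In this paper we construct it. Let $T\in(0,1)$ be the cross ratio, with $T\to1$ for adjacent intervals. Define
\begin{equation}\label{lam}
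\frac1{\lambda(T)}=\max_{\varphi(0)=\varphi(1)=0}\;
\frac{\displaystyle\pv\int_0^1\frac{\varphi^2\,dz}{z(z-T)(1-z)}}{\displaystyle\int_0^1\varphi'^2\,dz}
\end{equation}
and
\begin{align}
\cF(T)&=C-\frac34\log(1-T)-\int_T^1\frac{\lambda(T')-\frac34T'}{T'(1-T')}\,dT',\label{Fmain}\\
C&=\frac{25}{3}\log2-3\log3+12\,\zeta'(-1)=0.49533\ldots\label{Cmain}
\end{align}
We show that the connected saddle gives
\begin{equation}\label{main}
\cE_{AdS_3}=\frac c3\,\cF(T),\qquad
\cE_{GMMG}=\frac{c_L}{6}\,\cF(T)+\frac{c_M}{6}\,\frac{X\,\lambda(T)}{T(1-T)},
\end{equation}
where $X$ is the second Galilean invariant of the four endpoints. The formulas of \cite{Basu,SK} keep only the term $-\frac34\log(1-T)$ in \eqref{Fmain}. The brane prescription is an assumption, which we state in section \ref{s2}. Its evaluation involves no probe or proximity approximation.

Several tools are borrowed. Accessory parameters were applied to holographic R\'enyi entropies in \cite{Hartman,Faulkner} and to flat space in \cite{Hijano}. Cone manifolds with several branes appear in \cite{GHK}, and bending a hyperbolic plane is Thurston's construction (see \cite{Dumas}). Fixing an accessory parameter by an eigenvalue problem goes back to Klein, Hilb and Smirnov (see \cite{Takh}). Relations between an action and accessory parameters, like our \eqref{ward}, are known for Liouville theory \cite{ZT} and for the Loewner energy of $C^1$ piecewise geodesic curves \cite{BJRW}.

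The paper is organized as follows. Section \ref{s2} states the prescription. Section \ref{s3} solves the backreaction in $AdS_3$, and section \ref{s4} obtains the GMMG solution from it. Nearly adjacent intervals are treated in section \ref{s5} and disjoint intervals in section \ref{s6}. We conclude in section \ref{s7}.

\section{Replica approach and cosmic branes}\label{s2}

Take two intervals $A_1=[(x_1,t_1),(x_2,t_2)]$ and $A_2=[(x_3,t_3),(x_4,t_4)]$ with $t_1<t_2<t_3<t_4$, and let $A=A_1\cup A_2$. The negativity is the continuation from even $n$ of a twist correlator \cite{CCT,Malv},
\begin{equation}
\cE=\log\|\rho_A^{T_2}\|_1=\lim_{n\to1}\log\langle\Phi_n(1)\Phi_{-n}(2)\Phi_{-n}(3)\Phi_n(4)\rangle .
\end{equation}
With $t_{ij}=t_j-t_i$ and $x_{ij}=x_j-x_i$, the invariants of the four points are
\begin{equation}\label{TX}
T=\frac{t_{12}t_{34}}{t_{13}t_{24}},\qquad
\frac{X}{T(1-T)}=\frac{x_{12}}{t_{12}}+\frac{x_{34}}{t_{34}}-\frac{x_{14}}{t_{14}}-\frac{x_{23}}{t_{23}} .
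\end{equation}
In a relativistic CFT the $t_i$ denote positions on a time slice, and only $T$ appears. We also use $\tau=\log\frac{T}{1-T}$.

Let $\gamma_{ij}$ be the bulk geodesic between endpoints $i$ and $j$. The prescription of \cite{DKR} for the connected phase is
\begin{equation}\label{DKR}
\cE=I[\text{no branes}]-I\big[(\gamma_{12}\cup\gamma_{34})^{(3\pi)},\,(\gamma_{23}\cup\gamma_{14})^{(\pi)}\big].
\end{equation}
Here $I$ is the on-shell action including the brane terms, and a superscript $(\theta)$ denotes a brane of tension $(2\pi-\theta)/8\pi G$, which produces the opening angle $\theta$. The formula comes from a maximization over fixed-area saddles \cite{DKR,DKR0}. The disconnected saddle gives zero, and we keep the larger of the two values. As is usual for a static problem, we look for a solution with the topology of the vacuum, a time reflection symmetry, and branes on the symmetric slice.

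We embed \eqref{DKR} in a family with opening angles
\begin{equation}\label{angles}
2\pi(1+s)\ \text{ on }\gamma_{12},\gamma_{34},\qquad 2\pi(1-s)\ \text{ on }\gamma_{23},\gamma_{14},\qquad 0<s\le\tfrac12 .
\end{equation}
Call the corresponding difference of actions $\cE_s$, so that $\cE_0=0$ and $\cE_{1/2}=\cE$. The action is stationary on shell, so only its explicit dependence on the tensions contributes to $\partial_s\cE_s$ \cite{Dong}:
\begin{equation}\label{first}
\partial_s\cE_s=S_{12}+S_{34}-S_{23}-S_{14}.
\end{equation}
Here $S_{ij}$ is the entropy functional of $\gamma_{ij}$ \emph{in the backreacted geometry}. In Einstein gravity it is the length divided by $4G$.

In flat GMMG the branes carry spin as well as mass, and the functional is \cite{Castro,HR,SK}
\begin{equation}\label{Sflat}
S_{ij}=\frac{c_M}{12}L_{ij}+\frac{c_L}{12}\Delta\eta_{ij},\qquad
c_L=\frac{3}{\mu G},\quad c_M=-\frac3G\Big(\sigma+\frac{\alpha H}{\mu}+\frac{F}{m^2}\Big).
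\end{equation}
The quantities $L_{ij}$ and $\Delta\eta_{ij}$ are the length of the extremal curve and the boost of its normal frame. In Minkowski space, with cutoff $\epsilon$,
\begin{equation}\label{Leta}
L_{ij}=2\,\frac{x_{ij}}{t_{ij}},\qquad \Delta\eta_{ij}=2\log\frac{t_{ij}}{\epsilon}.
\end{equation}
We assume that the brane configuration \eqref{DKR} also computes the negativity in flat holography. This is the same kind of step by which \cite{Basu,SK} carried over the earlier $AdS_3$ proposals.

\section{Backreacted geometry of the four branes}\label{s3}

\subsection{The cone manifold}

Cut the solution along the symmetric slice. Away from the branes this slice is totally geodesic. It therefore consists of an ideal quadrilateral and four half-planes, which meet at half of the angles \eqref{angles}. The only free parameter is the cross ratio $\xi\in(0,1)$ of the quadrilateral.

Realize hyperbolic space as the half-space over the complex $w$ plane. Place the quadrilateral over the real axis, with vertices $0,\xi,1,\infty$. The four half-planes then end on the following curves:
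\begin{itemize}
\item $\Gamma_{12}$, the circular arc from $0$ to $\xi$ below the real axis, meeting it at angle $\pi s$;
\item $\Gamma_{23}$, the circular arc from $\xi$ to $1$ above the real axis, meeting it at angle $\pi s$;
\item the rays $\Gamma_{34}=1+e^{-i\pi s}\mathbb R_+$ and $\Gamma_{14}=-e^{-i\pi s}\mathbb R_+$.
\end{itemize}
Through each edge of the quadrilateral draw the plane orthogonal to it. These planes cut off four disjoint half-spaces, and for $s\le\frac12$ each half-plane lies in the closure of its own half-space. The bent surface is therefore embedded. The four curves form a Jordan curve with a continuous tangent, and we call the domain above it $D$.

The region between $D$ and the bent surface has dihedral angles $\pi(1\pm s)$. Its double across the bent surface is locally $AdS_3$ and has exactly the cone angles \eqref{angles}. The conformal boundary is the double of $D$.

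It remains to impose the boundary condition. Let $w(z)$ map the upper half-plane conformally onto $D$, fixing $0,1,\infty$. We need
\begin{equation}\label{bc}
w(T)=\xi .
\end{equation}
All four angles of $D$ equal $\pi$. By the standard theory of circular polygons \cite{Nehari}, the Schwarzian derivative of $w$ has only simple poles:
\begin{equation}\label{schw}
\{w,z\}=\frac{2\lambda_s}{P(z)},\qquad P(z)=z(z-T)(1-z),
\end{equation}
with $\lambda_s$ real. Thus $w$ is a ratio of two solutions of
\begin{equation}\label{ode}
P\psi''+\lambda_s\psi=0 .
\end{equation}

By Rad\'o's theorem \cite{Pomm}, conformal maps onto uniformly converging Jordan curves converge uniformly up to the boundary. Hence the point $T$ defined by \eqref{bc} depends continuously on $(s,\xi)$. As $\xi\to1$, $D$ becomes a triangle with angle $\pi(1+2s)$ at $w=1$, and $T\to1$. As $\xi\to0$, it becomes a triangle with angle $\pi(1-2s)$ at $w=0$, and $T\to0$. So \eqref{bc} has a solution for every $T$. An angle $\pi\vartheta$ gives a double pole of the Schwarzian with coefficient $(1-\vartheta^2)/2$, and therefore
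\begin{equation}\label{limits}
\lim_{T\to1}\lambda_s=s(1+s),\qquad \lim_{T\to0}\lambda_s=s(1-s).
\end{equation}

\subsection{The eigenvalue problem}

Let $\rho_a$ be the residue of $\lambda_s/P$ at $a\in\{0,T,1\}$. The Frobenius expansion shows that $w'(a)$ is finite and non-zero, and that
\begin{equation}\label{local}
w''/w'=2\rho_a\log(z-a)+\text{const}+o(1).
\end{equation}
The curvature of $\partial D$ is $\mathrm{Im}(w''/w')/|w'|$, so it drops by $2\pi\rho_a/|w'(a)|$ across $a$. The curvatures of $\Gamma_{12}$ and $\Gamma_{23}$ are $2\sin\pi s/\xi$ and $-2\sin\pi s/(1-\xi)$, and the rays have none. With $k=\pi\lambda_s/\sin\pi s$ we obtain
\begin{equation}\label{wprime}
|w'(0)|=\frac{k\xi}{T},\qquad |w'(T)|=\frac{k\,\xi(1-\xi)}{T(1-T)},\qquad |w'(1)|=\frac{k(1-\xi)}{1-T}.
\end{equation}
In particular $\lambda_s>0$. Now define
\begin{equation}\label{psi}
\psi=\frac{|w|}{\xi\,|w'|^{1/2}}\ \text{ on }[0,T],\qquad
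\psi=\frac{|1-w|}{(1-\xi)\,|w'|^{1/2}}\ \text{ on }[T,1].
\end{equation}
The function $w/\sqrt{w'}$ solves the real equation \eqref{ode} and vanishes at $0$. It thus has constant phase on $(0,T)$, and its modulus is a solution. The same holds for $(1-w)/\sqrt{w'}$ on $(T,1)$. So $\psi$ solves \eqref{ode} on both intervals, is positive on $(0,1)$, and vanishes at the ends. It is continuous at $T$, with $\psi(T)^2=1/|w'(T)|$.

The derivative $\psi'$ has a logarithmic singularity at $T$. By \eqref{local}, the contribution of $|w'|^{-1/2}$ cancels between the two sides. Using $\arg w'(T)=\pi s$ and \eqref{wprime}, we find
\begin{equation}\label{jump}
\lim_{h\to0^+}\frac{\psi'(T+h)-\psi'(T-h)}{\psi(T)}
=-\frac{|w'(T)|\cos\pi s}{\xi(1-\xi)}=-\frac{\pi\lambda_s\cot\pi s}{T(1-T)} .
\end{equation}
Introduce two continuous quadratic forms on the Sobolev space $H^1_0(0,1)$,
\begin{equation}
N[\varphi]=\int_0^1\varphi'^2dz,\qquad
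B[\varphi]=\pv\int_0^1\frac{\varphi^2}{P}\,dz+\frac{\pi\cot\pi s}{T(1-T)}\,\varphi(T)^2 .
\end{equation}
Integration by parts turns \eqref{ode} and \eqref{jump} into $N(\psi,\chi)=\lambda_sB(\psi,\chi)$ for all $\chi\in H^1_0$. Choose $\chi=\varphi^2/\psi$, with $\varphi$ smooth and compactly supported. This gives Picone's identity
\begin{equation}
N[\varphi]-\lambda_sB[\varphi]=\int_0^1\psi^2\,\big[(\varphi/\psi)'\big]^2dz .
\end{equation}
By density and Fatou's lemma, it holds with ``$\ge$'' for every $\varphi\in H^1_0$. Consequently
\begin{equation}\label{ray}
\frac1{\lambda_s}=\max_\varphi\frac{B[\varphi]}{N[\varphi]},
\end{equation}
and the maximizers are exactly the multiples of $\psi$. At $s=\frac12$ the contact term in $B$ vanishes, and $\lambda_{1/2}$ is the function $\lambda$ of \eqref{lam}.

Equations \eqref{wprime} and \eqref{psi} also give
\begin{equation}\label{tauhat}
\hat\tau\equiv\log\frac{\xi}{1-\xi}=-\tau+2\log\left|\frac{\psi'(1)}{\psi'(0)}\right| .
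\end{equation}
The right-hand side is determined by $(s,T)$. Hence \emph{the brane geometry exists and is unique for every cross ratio}, within the class of section \ref{s2}.

To vary the parameters, set $y=\log\frac{z}{1-z}-\tau$ and $\varphi=\sqrt{z(1-z)}\,v(y)$. Then
\begin{equation}\label{yform}
\begin{gathered}
N=\int\Big(v'^2+\frac{v^2}4\Big)dy,\qquad B=\pv\int Wv^2\,dy+\pi\cot(\pi s)\,v(0)^2,\\
W=\frac1{e^y-1}+\frac1{1+e^{y+\tau}} .
\end{gathered}
\end{equation}
Since $W\to0$ at both ends, $B$ is compact relative to $N$. It is also analytic in $(s,\tau)$. Its largest eigenvalue is simple, so $\lambda_s$ is analytic \cite{Kato}. By \eqref{ode} and \eqref{tauhat}, $\xi$ and $w$ then depend smoothly on the parameters.

From now on $N=N[\psi]$, and $M=\int_0^1\psi^2dz/z(1-z)$. First-order perturbation theory gives
\begin{equation}\label{HF}
\partial_\tau\lambda_s=\frac{\lambda_s^2M}{N}>0,\qquad
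\partial_s\lambda_s=\frac{k^2\psi(T)^2}{T(1-T)N}=\frac{k}{\xi(1-\xi)N}.
\end{equation}

\subsection{The on-shell action}

For unit $AdS$ radius, a geodesic from $w_i$ to $w_j$ that is cut off at heights $\epsilon_i,\epsilon_j$ has length $\log(|w_i-w_j|^2/\epsilon_i\epsilon_j)$. Each endpoint enters \eqref{first} once with each sign, so the cutoffs cancel and the alternating sum of lengths is $2\hat\tau$. With $c=3/2G$,
\begin{equation}\label{action}
\cE_s=\frac c3\,\cF_s(T),\qquad \cF_s(T)=\int_0^s\hat\tau(s',T)\,ds' .
\end{equation}

We now compute the $T$ dependence of this integral. Let a dot denote $\partial_T$ at fixed $z$ and $s$, and put $V=\dot w/w'$. This function is holomorphic in the upper half-plane and H\"older continuous up to the real axis. It is $O(z)$ at $0$ and at $\infty$, and $O(1-z)$ at $1$. On the real axis, $\mathrm{Im}\,V$ measures the normal motion of $\partial D$.

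The rays do not move, so $\mathrm{Im}\,V=0$ outside $(0,1)$. The arc $\Gamma_{12}$ is dilated about $0$, so $\mathrm{Im}\,V=(\dot\xi/\xi)\,\mathrm{Im}(w/w')$ on $(0,T)$. The angle between the chord $w$ and the tangent $w'$ has sine $|w|\sin(\pi s)/\xi$. The arc $\Gamma_{23}$ is dilated about $1$ and is treated in the same way. On both intervals we find
\begin{equation}
\mathrm{Im}\,V=-\dot\xi\,\sin(\pi s)\,\psi^2 .
\end{equation}
Differentiating \eqref{bc} gives $\mathrm{Re}\,V(T)=\dot\xi\cos(\pi s)\,\psi(T)^2-1$. On the other hand, Cauchy's formula for $V/z(1-z)$ gives
\begin{equation}
\mathrm{Re}\,V(T)=\frac{T(1-T)}{\pi}\,\pv\int_0^1\frac{\mathrm{Im}\,V}{P}\,dz .
\end{equation}
Combining the three relations,
\begin{equation}
1=\dot\xi\,\frac{\sin\pi s}{\pi}\,T(1-T)\,B[\psi]=\dot\xi\,T(1-T)\,\frac Nk .
\end{equation}
Comparison with \eqref{HF} yields
\begin{equation}\label{maxwell}
\partial_\tau\hat\tau=\partial_s\lambda_s .
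\end{equation}
As $s\to0$ we have $\hat\tau\to\tau$, and $\lambda_s\to0$ because $0<\lambda_s<s(1+s)$. Integrating \eqref{maxwell} over $s$ therefore gives
\begin{equation}\label{ward}
\partial_T\cF_s=\frac{\lambda_s(T)}{T(1-T)} .
\end{equation}

This is also the conformal Ward identity for the boundary stress tensor $\frac c{12}\{w,z\}$. We did not assume that identity. Its validity confirms that \eqref{first} misses no $T$-dependent term at the points where two branes meet.

As a second check, take $s$ small. The maximizer in \eqref{ray} becomes piecewise linear, and
\begin{equation}
\lambda_s=s+s^2\Big[\frac{1-T}{T}\log(1-T)-\frac{T}{1-T}\log T\Big]+O(s^3).
\end{equation}
Up to a constant, the $s^2$ term of $\cF_s$ is then
\begin{equation}
\tfrac1{12}\big[b(T)+b(1-T)\big]-\tfrac12\log T(1-T),\qquad b(T)=T^2\,{}_2F_1(2,2;4;T).
\end{equation}
The first two terms are the single stress tensor exchange between opposite branes, with weights $\mp cs/12$. The logarithm collects the self-energies and the neighbouring pairs.

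\subsection{Bounds on the eigenvalue}

Put $\nu=z-T$ and $\langle g\rangle=N^{-1}\int_0^1g\,\psi'^2dz$. Multiply \eqref{ode} in turn by $\psi/z(1-z)$, by $\nu\psi/z(1-z)$ and by $2\psi'$, and integrate by parts. No term arises at $z=T$, because $\psi$ is continuous and $\psi'=O(\log|\nu|)$. The results are
\begin{equation}\label{mom}
\begin{gathered}
N\langle\nu\rangle=\lambda_sM,\qquad
N\langle\nu^2\rangle=\int_0^1\Big[1+\frac{\lambda_s\nu}{z(1-z)}\Big]\psi^2dz,\\
3\langle\nu^2\rangle+(4T-2)\langle\nu\rangle=T(1-T).
\end{gathered}
\end{equation}
By \eqref{HF}, $\partial_\tau\log\lambda_s=\langle\nu\rangle$. Hence
\begin{equation}\label{flow}
\partial_T\log\lambda_s=\frac1{4T-2+3q},\qquad
q=\frac{\langle\nu^2\rangle}{\langle\nu\rangle}=\frac1M\int_0^1\Big[\frac{z(1-z)}{\lambda_s}+z-T\Big]\frac{\psi^2\,dz}{z(1-z)} .
\end{equation}

The last relation in \eqref{mom} and $\langle\nu^2\rangle\ge\langle\nu\rangle^2$ imply $\langle\nu\rangle<\frac23(1-T)$. Thus $0<\partial_T\log\lambda_s<2/(3T)$, and \eqref{limits} gives
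\begin{equation}\label{crude}
\max\big\{s(1-s),\ s(1+s)\,T^{2/3}\big\}<\lambda_s<s(1+s).
\end{equation}

At $s=\frac12$ we claim that
\begin{equation}\label{lin}
\frac{1+5T}{8}<\lambda(T)<\frac{2+T}{4}.
\end{equation}
For $T\le\frac15$ the lower bound follows from $\lambda>\frac14$. For $T\ge\frac15$ it follows from the concavity of $\frac34T^{2/3}$, which exceeds $\frac14$ at $T=\frac15$.

For the upper bound, the bracket in \eqref{flow} is at most $(1+\lambda)^2/4\lambda-T$. Therefore
\begin{equation}
\partial_T\lambda\ge\frac{4\lambda^2}{3\lambda^2+(4T-2)\lambda+3}.
\end{equation}
Wherever $\lambda\ge(2+T)/4$, the denominator is at most $16\lambda^2-(3\lambda-1)(3-\lambda)<16\lambda^2$, so $\partial_T\lambda>\frac14$. If $\lambda$ ever reached the line $(2+T)/4$, it would move away above it. This contradicts $\lambda\to\frac34$ as $T\to1$.

\section{Four-point twist correlator in GMMG}\label{s4}

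The GMMG Lagrangian is \cite{Setare}
\begin{align}
L={}&-\sigma\,e\cdot R(\omega)+\frac{\Lambda_0}{6}\,e\cdot e\times e+h\cdot D_\omega e+\frac1{2\mu}CS(\omega)\nonumber\\
&-\frac1{m^2}\Big(f\cdot R(\omega)+\frac12\,e\cdot f\times f\Big)+\frac\alpha2\,e\cdot h\times h ,
\end{align}
where $CS(\omega)=\omega\cdot d\omega+\frac13\omega\cdot\omega\times\omega$. We consider couplings for which Minkowski space is a solution, with $h=He$, $f=Fe$ and torsion-free connection $\hat\omega=\omega+\alpha He$ \cite{SA}.

Substituting this form of $h$, $f$ and $\omega$ gives, up to an exact form,
\begin{equation}\label{red}
L=-\Big(\sigma+\frac{\alpha H}{\mu}+\frac F{m^2}\Big)e\cdot R(\hat\omega)+\frac1{2\mu}CS(\hat\omega)
+a_1\,e\cdot D_{\hat\omega}e+a_2\,e\cdot e\times e ,
\end{equation}
with constants $a_1,a_2$. Minkowski space must make \eqref{red} stationary. Varying $\hat\omega$ and $e$ then forces $a_1=a_2=0$. What remains is the Poincar\'e Chern--Simons Lagrangian with the central charges \eqref{Sflat}.

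Moreover, any pair with $R(\hat\omega)=D_{\hat\omega}e=0$ solves the full GMMG equations. Indeed, each equation reduces to a constant times $e\times e$, and these constants vanish because Minkowski space is a solution. So the functional \eqref{Sflat} applies on this branch at finite opening angle, and it suffices to find a flat Poincar\'e connection with the required defects.

Write the connection as $\hat\omega+\ve e$, with $\ve^2=0$ and both fields valued in $sl_2$ \cite{KRR}. Galilean conformal transformations are then analytic maps of $t+\ve x$. The mass and angular momentum aspects are the two components of the potential in an equation of the form $\psi''+U\psi=0$. We allow complex connections, since the defects are rotations about spacelike curves.

Let $\mathsf A(t_1,\dots,t_4)$ be the flat $SL(2,\mathbb C)$ connection of the cone manifold of section \ref{s3}, on the complement of the branes. Set
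\begin{equation}
\hat\omega=\mathsf A,\qquad e=\sum_ix_i\,\partial_{t_i}\mathsf A,\qquad\text{so that}\quad \hat\omega+\ve e=\mathsf A(t_i+\ve x_i).
\end{equation}
This has the required properties:
\begin{itemize}
\item Differentiating $R(\mathsf A)=0$ gives $D_{\hat\omega}e=0$, so the GMMG equations hold away from the branes.
\item The trace of the holonomy around each brane does not depend on the $t_i$. The Poincar\'e holonomy is therefore a rotation by the angle \eqref{angles}, with no translation along the brane.
\item The boundary potential is $\lambda_s/P$ with $T$ replaced by $T+\ve X$. Its singularities lie at the four endpoints $(x_i,t_i)$.
\end{itemize}

Equation \eqref{Leta} can be written as $\Delta\eta_{ij}+\ve L_{ij}=2\log(t_{ij}+\ve x_{ij})$, up to the cutoff. Each half of the solution is simply connected and is mapped into Minkowski space by its developing map. The same formula therefore holds for the branes, with the endpoints replaced by their images. The cutoffs cancel as before, and the alternating sum is $2\hat\tau(s,T+\ve X)$. Equations \eqref{first} and \eqref{Sflat} become
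\begin{equation}
\partial_s\cE_s=\frac{c_L}{6}\,\hat\tau+\frac{c_M}{6}\,X\,\partial_T\hat\tau .
\end{equation}
Integrating from $0$ to $\frac12$ and using \eqref{ward}, we obtain
\begin{equation}\label{flatres}
\cE=\frac{c_L}{6}\,\cF(T)+\frac{c_M}{6}\,\frac{X\,\lambda(T)}{T(1-T)},\qquad \cF\equiv\cF_{1/2}.
\end{equation}

\section{Entanglement negativity for nearly adjacent intervals}\label{s5}

\subsection{The constant term}

Let $\delta=1-T\to0$. By \eqref{crude}, $\lambda_s=s(1+s)+O(\delta)$. Normalize $\psi'(0)=1$. For $1-z\gg\delta$, equation \eqref{ode} becomes hypergeometric, with solution
\begin{equation}
\psi\simeq z(1-z)^{-s}\,{}_2F_1(-s,1-s;2;z).
\end{equation}
Near $z=1$ use $r=(1-z)/\delta$. The equation becomes $r(1-r)\psi_{rr}+s(1+s)\psi=0$, and
\begin{equation}\label{inner}
\psi\simeq
\begin{cases}
\kappa\,r^{-s}\,{}_2F_1(s,1+s;2+2s;1/r),& r\ge1,\\[2pt]
\delta\,|\psi'(1)|\;r\,{}_2F_1(-s,1+s;2;r),& r\le1 .
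\end{cases}
\end{equation}

The errors are controlled in the variable $y$ of \eqref{yform}. Match the two regions at $y=-\tau/2$. On either side, the neglected part of $W$ has integral $O(\delta^{1/2})$, while $\lambda_s$ has been shifted by $O(\delta)$. We integrate from $y=\pm\infty$ towards $y=0$, always along the growing solution, whose asymptotic growth rate is at least $\frac12$. The Volterra equation for $v$ then gives a relative error $O(\delta^{1/2})$, uniformly in $s$.

By Gauss's summation formula, matching in the overlap region and continuity at $r=1$ give
\begin{equation}
\kappa\,\delta^s=\frac{\Gamma(1+2s)}{\Gamma(1+s)\Gamma(2+s)},\qquad
\frac{\delta\,|\psi'(1)|}{\Gamma(1-s)\Gamma(2+s)}=\frac{\kappa\,\Gamma(2+2s)}{\Gamma(1+s)\Gamma(2+s)} .
\end{equation}
Inserting these in \eqref{tauhat},
\begin{equation}
\hat\tau=-(1+2s)\log\delta+2\log K(s)+O(\delta^{1/2}),\qquad
K(s)=\frac{1+2s}{1+s}\,\frac{\Gamma(1-s)\,\Gamma(1+2s)^2}{\Gamma(1+s)^3}.
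\end{equation}
Then \eqref{action} gives $\cF=-\frac34\log\delta+C+o(1)$, with $C=2\int_0^{1/2}\log K\,ds$.

Let $J=\int_0^{1/2}\log\Gamma(s)\,ds=\frac5{24}\log2+\frac14\log\pi+\frac18-\frac32\zeta'(-1)$, and recall that $\int_0^1\log\Gamma=\frac12\log2\pi$. The four factors of $K$ contribute
\begin{equation}
\frac C2=\Big(\log2-\frac32\log\frac32\Big)+\Big(\frac12\log2\pi-J\Big)+\Big(\frac12\log2\pi-1\Big)-3\Big(J-\frac12\log2-\frac12\Big).
\end{equation}
This is \eqref{Cmain}. Together with \eqref{ward}, it establishes \eqref{Fmain} and hence \eqref{main}.

For a small gap $t_{23}$ we obtain
\begin{equation}
\cE\simeq\frac{c_L}{8}\log\frac{t_{12}t_{34}}{t_{23}t_{14}}
+\frac{c_M}{8}\Big(\frac{x_{12}}{t_{12}}+\frac{x_{34}}{t_{34}}-\frac{x_{14}}{t_{14}}-\frac{x_{23}}{t_{23}}\Big)+\frac{c_L}{6}\,C .
\end{equation}
This is the adjacent interval result of \cite{Malv,Basu,SK}, with the gap acting as the cutoff and with the constant now determined.

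\subsection{Corrections in the separation}

Set $s=\frac12$. The bracket in \eqref{flow} equals $\frac13(1-z)+O(\delta)+O\big((1-z)^2\big)$. For $\delta\ll1-z\ll1$ we have $\psi^2\simeq\kappa^2\delta/(1-z)$. Therefore
\begin{equation}
q=\frac{\kappa^2}{3M}\,\delta\log\frac1\delta+O(\delta).
\end{equation}
By \eqref{inner}, $M/\kappa^2$ has a finite positive limit. So $q\to0$, and $\langle\nu\rangle\simeq\delta/2$.

To evaluate this limit, apply the second formula in \eqref{HF} to the inner problem, whose eigenvalue is $s(1+s)$. With $\psi(T)\simeq16\kappa/3\pi$ it gives $N\delta\simeq\frac12\pi^2\lambda^2\psi(T)^2\simeq8\kappa^2$. Then $M=N\langle\nu\rangle/\lambda\simeq16\kappa^2/3$, and $q=\frac1{16}\delta\log\frac1\delta+O(\delta)$. Integrating \eqref{flow} and \eqref{ward},
\begin{align}
\lambda&=\frac34-\frac38\,\delta+\frac9{512}\,\delta^2\log\frac1\delta+O(\delta^2),\label{lamexp}\\
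\cF&=-\frac34\log\delta+C-\frac38\,\delta-\frac9{1024}\,\delta^2\log\frac1\delta+O(\delta^2).
\end{align}

Each earlier proposal corresponds to some function $\lambda=\partial_\tau\cF$:
\begin{center}
\begin{tabular}{ll}
\hline
Sum of extremal lengths \cite{Basu,SK} & $\frac34(1-\delta)$\\[3pt]
Replica symmetric block \cite{KPP} & $\frac34(1-\frac14\delta+\dots)$ or $\frac34(1-\frac34\delta+\dots)$\\[3pt]
Wedge cross section \cite{KFR,KKR,Basu2} & $\frac34\sqrt{1-\delta}$\\[3pt]
Backreacted branes & eq.~\eqref{lamexp}\\
\hline
\end{tabular}
\end{center}
All of them agree at $\delta=0$. The first two differ from the brane result at order $\delta$. The cross section agrees at that order but lacks the term $\delta^2\log\delta$. This logarithm appears at the order where the series for the block was found to diverge in \cite{KPP}.

\section{Entanglement negativity for disjoint intervals}\label{s6}

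\subsection{Phase transition in $AdS_3$}

By \eqref{limits}, \eqref{HF} and \eqref{ward}, $\cF$ is a strictly convex function of $\tau$ whose slope increases from $\frac14$ to $\frac34$. It therefore has exactly one zero $T_c$. Comparing with the disconnected saddle,
\begin{equation}
\cE_{AdS_3}=\frac c3\,\max\{0,\cF(T)\}.
\end{equation}
The transition is first order, since the slope at $T_c$ is positive. Inserting \eqref{lin} in \eqref{Fmain} gives bounds valid at every separation:
\begin{equation}\label{Fb}
\frac12\log T\;<\;\cF(T)-C+\frac34\log(1-T)\;<\;\frac18\log T .
\end{equation}
The lower bound gives $\cF(\frac14)>C+\frac34\log\frac43-\log2>0.017$. The upper bound gives $\cF(\frac15)<0.462$. Since the slope in $\tau$ exceeds $\frac14$, it follows that $\cF(\frac1{27})<0.462-\frac14\log\frac{13}2<0$. Thus
\begin{equation}
\frac1{27}<T_c<\frac14 .
\end{equation}

The mutual information of order $c$ vanishes for $T\le\frac12$ \cite{Headrick,Hartman,Faulkner}. In the window $T_c<T<\frac12$, the negativity is of order $c$ although the entanglement wedge is disconnected. At $T=\frac12$, for example, \eqref{Fb} gives $0.22\,c<\cE<0.31\,c$. There is no contradiction, because the mutual information does not bound $\cE$. The negativity is dominated by exponentially rare values of the areas. This is the mechanism found for R\'enyi entropies of index below one in \cite{DKR0}.

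\subsection{Disjoint intervals at zero temperature}

Substituting the central charges \eqref{Sflat} into \eqref{flatres}, the connected saddle of flat GMMG gives
\begin{equation}\label{gmmg}
\cE=\frac{\cF(T)}{2\mu G}-\frac{\lambda(T)}{2G}\Big(\sigma+\frac{\alpha H}{\mu}+\frac F{m^2}\Big)\,\Xi,
\qquad \Xi=\frac{X}{T(1-T)} .
\end{equation}
In the vacuum on the plane, $T$ and $\Xi$ are given by \eqref{TX}.

The $c_M$ part of $\cE$ is $\lambda(T)$ times the $c_M$ part of the connected mutual information, $c_M\Xi/6$. The ratio equals $\frac34$ only for adjacent intervals, and it decreases strictly as $T$ decreases. Flat Einstein gravity and flat topologically massive gravity are covered by \eqref{flatres} with their own central charges.

\subsection{Disjoint intervals in a finite-sized system}

The cutoffs cancel in \eqref{first}, so $\cE$ is invariant under Galilean conformal maps. Formula \eqref{gmmg} therefore holds in any state obtained from the plane by such a map, with $T$ and $\Xi$ computed in the plane coordinates.

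For a circle of length $L_\phi$, the map is $t+\ve x=\exp[2\pi i(\phi+\ve u)/L_\phi]$. Let $\sum^\pm$ denote the sum over $ij=12,34$ minus the sum over $ij=14,23$. Then
\begin{equation}
\log\frac{T}{1-T}={\sum}^{\pm}\log\sin\frac{\pi\phi_{ij}}{L_\phi},\qquad
\Xi={\sum}^{\pm}\frac{\pi u_{ij}}{L_\phi}\cot\frac{\pi\phi_{ij}}{L_\phi}.
\end{equation}

\subsection{Disjoint intervals at a finite temperature}

Consider the infinite line with the thermal identification $(u,\phi)\sim(u+i\beta_u,\phi-i\beta)$, which is dual to a flat space cosmology. The map is $t+\ve x=\exp[2\pi(\phi+\ve u)/(\beta-\ve\beta_u)]$, and \eqref{gmmg} holds with
\begin{equation}
\log\frac{T}{1-T}={\sum}^{\pm}\log\sinh\frac{\pi\phi_{ij}}{\beta},\qquad
\Xi={\sum}^{\pm}\frac{\pi}{\beta}\Big(u_{ij}+\frac{\beta_u}{\beta}\phi_{ij}\Big)\coth\frac{\pi\phi_{ij}}{\beta}.
\end{equation}

\section{Conclusion}\label{s7}

We have solved the backreaction of the four cosmic branes that compute the negativity of two intervals. The geometry is the double of a region bounded by a bent hyperbolic plane. It exists and is unique at every cross ratio within the reflection symmetric class, and its action is given by \eqref{lam}--\eqref{Cmain}. In $AdS_3$ this supplies the dependence on the separation, the additive constant and a unique transition point. The first-order deformation of the same connection solves the GMMG equations and gives \eqref{gmmg}. This replaces the proximity formulas of \cite{Basu,SK} and corrects them at first order in the separation.

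Three limitations remain. First, the results rest on the prescription \eqref{DKR}, and we have not derived its flat space version from a $GCFT_2$ path integral. Second, the $GCFT_2$ is not unitary when $c_M\neq0$, so we have no criterion for choosing between its connected and disconnected saddles. Our statements on the transition concern $AdS_3$ only. Third, $\lambda(T)$ is characterized exactly but is not given in elementary functions, and $T_c$ has been bounded rather than evaluated. A numerical solution of \eqref{lam} would determine it.

With more intervals, the branes are again non-intersecting geodesics on one slice, and the bending construction leads to circular polygons with more sides. It would be interesting to know whether a variational principle like \eqref{ray} exists in that case.

\begin{thebibliography}{99}
\bibitem{BBGR} A.~Bagchi, R.~Basu, D.~Grumiller and M.~Riegler, \emph{Entanglement entropy in Galilean conformal field theories and flat holography}, arXiv:1410.4089.
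\bibitem{JSW} H.~Jiang, W.~Song and Q.~Wen, \emph{Entanglement entropy in flat holography}, arXiv:1706.07552.
\bibitem{HR} E.~Hijano and C.~Rabideau, \emph{Holographic entanglement and Poincar\'e blocks in three-dimensional flat space}, JHEP 05 (2018) 068.
\bibitem{Setare} M.~R.~Setare, \emph{On the generalized minimal massive gravity}, Nucl.\ Phys.\ B 898 (2015) 259.
\bibitem{SA} M.~R.~Setare and H.~Adami, \emph{Enhanced asymptotic $BMS_3$ algebra of the flat spacetime solutions of generalized minimal massive gravity}, Nucl.\ Phys.\ B 926 (2018) 70.
\bibitem{VW} G.~Vidal and R.~F.~Werner, \emph{Computable measure of entanglement}, Phys.\ Rev.\ A 65 (2002) 032314.
\bibitem{CCT} P.~Calabrese, J.~Cardy and E.~Tonni, \emph{Entanglement negativity in extended systems: a field theoretical approach}, arXiv:1210.5359.
\bibitem{Malv} V.~Malvimat, H.~Parihar, B.~Paul and G.~Sengupta, \emph{Entanglement negativity in Galilean conformal field theories}, arXiv:1810.08162.
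\bibitem{Basu} D.~Basu, A.~Chandra, H.~Parihar and G.~Sengupta, \emph{Entanglement negativity in flat holography}, arXiv:2102.05685.
\bibitem{SK} M.~R.~Setare and M.~Koohgard, \emph{Holographic entanglement negativity in flat space generalized minimal massive gravity}, arXiv:2105.00167.
\bibitem{KFR} J.~Kudler-Flam and S.~Ryu, \emph{Entanglement negativity and minimal entanglement wedge cross sections in holographic theories}, arXiv:1808.00446.
\bibitem{KKR} Y.~Kusuki, J.~Kudler-Flam and S.~Ryu, \emph{Derivation of holographic negativity in AdS$_3$/CFT$_2$}, arXiv:1907.07824.
\bibitem{Basu2} D.~Basu, A.~Chandra, V.~Raj and G.~Sengupta, \emph{Entanglement wedge in flat holography and entanglement negativity}, arXiv:2106.14896.
\bibitem{KPP} M.~Kulaxizi, A.~Parnachev and G.~Policastro, \emph{Conformal blocks and negativity at large central charge}, arXiv:1407.0324.
\bibitem{DQW} X.~Dong, X.-L.~Qi and M.~Walter, \emph{Holographic entanglement negativity and replica symmetry breaking}, arXiv:2101.11029.
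\bibitem{DKR} X.~Dong, J.~Kudler-Flam and P.~Rath, \emph{Entanglement negativity and replica symmetry breaking in general holographic states}, JHEP 01 (2025) 022, arXiv:2409.13009.
\bibitem{Hartman} T.~Hartman, \emph{Entanglement entropy at large central charge}, arXiv:1303.6955.
\bibitem{Faulkner} T.~Faulkner, \emph{The entanglement R\'enyi entropies of disjoint intervals in AdS/CFT}, arXiv:1303.7221.
\bibitem{Hijano} E.~Hijano, \emph{Semi-classical BMS$_3$ blocks and flat holography}, arXiv:1805.00949.
\bibitem{GHK} A.~Gadde, J.~Harper and V.~Krishna, \emph{Multi-invariants and bulk replica symmetry}, arXiv:2411.00935.
\bibitem{Dumas} D.~Dumas, \emph{Complex projective structures}, arXiv:0902.1951.
\bibitem{Takh} L.~A.~Takhtajan, \emph{On real projective connections, V.~I.~Smirnov's approach, and black hole type solutions of the Liouville equation}, arXiv:1407.1815.
\bibitem{ZT} P.~G.~Zograf and L.~A.~Takhtajan, \emph{On Liouville's equation, accessory parameters, and the geometry of Teichm\"uller space for Riemann surfaces of genus 0}, Math.\ USSR Sb.\ 60 (1988) 143.
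\bibitem{BJRW} M.~Bonk, J.~Junnila, S.~Rohde and Y.~Wang, \emph{Piecewise geodesic Jordan curves II: Loewner energy, projective structures, and accessory parameters}, arXiv:2410.22275.
\bibitem{DKR0} X.~Dong, J.~Kudler-Flam and P.~Rath, \emph{A modified cosmic brane proposal for holographic R\'enyi entropy}, arXiv:2312.04625.
\bibitem{Dong} X.~Dong, \emph{The gravity dual of R\'enyi entropy}, arXiv:1601.06788.
\bibitem{Castro} A.~Castro, S.~Detournay, N.~Iqbal and E.~Perlmutter, \emph{Holographic entanglement entropy and gravitational anomalies}, arXiv:1405.2792.
\bibitem{Nehari} Z.~Nehari, \emph{Conformal Mapping}, McGraw-Hill (1952), ch.~V.
\bibitem{Pomm} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer (1992), ch.~2.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer (1966), ch.~VII.
\bibitem{KRR} C.~Krishnan, A.~Raju and S.~Roy, \emph{A Grassmann path from $AdS_3$ to flat space}, arXiv:1312.2941.
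\bibitem{Headrick} M.~Headrick, \emph{Entanglement R\'enyi entropies in holographic theories}, arXiv:1006.0047.
\end{thebibliography}

\end{document}
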